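\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\Diffb}{\operatorname{Diff}_{b}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Contact Flows and the Scattering Operator]{Contact Flows and the Residues of the Scattering Operator for Complex Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the theorem of Hislop, Perry, and Tang
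\cite{HPT} that recovers CR-covariant differential operators on a strictly
pseudoconvex boundary from the poles of a scattering operator. The theorem is
the complex counterpart of a result of Graham and Zworski \cite{GZ}. Its
original proof rests on the construction of the resolvent kernel by Epstein,
Melrose, and Mendoza \cite{EMM}. We replace that construction by an elementary
observation: the metric changes by a bounded amount under any flow that
preserves the contact structure of the boundary.

We begin with the geometric setting. Let $X$ be a compact connected complex
manifold of dimension $m=n+1\geq2$, with interior $\mathring X$ and smooth,
strictly pseudoconvex boundary $M$. Let $\varphi$ be a defining function for
$M$, negative in $\mathring X$, and put $x=-\varphi$. Then
$\theta=\frac i2(\dbar-\partial)\varphi|_M$ is a contact form. We write
$H=\ker\theta$, and $\Delta_b\geq0$ for the sub-Laplacian of $\theta$. Let $g$
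be any metric on $\mathring X$ which near $M$ is the K\"ahler metric
\begin{equation}\label{eq.g}
g_{j\overline k}=-(\log x)_{j\overline k}.
\end{equation}
As in \cite{HPT}, the Riemannian metric is scaled so that the nonnegative
Laplacian $\Delta=d^*d$ equals
$-g^{j\overline k}\partial_j\partial_{\overline k}$ near $M$.

For $f\in\Ci(M)$, $\Re s>m/2$, and $2s-m\notin\mathbb N$, consider the Dirichlet
problem
\begin{equation}\label{eq.dp}
(\Delta-s(m-s))u=0,\qquad u=x^{m-s}F+x^sG,\qquad F|_M=f,
\end{equation}
with $F,G\in\Ci(X)$. The \emph{Poisson map} sends $f$ to $u$, and the
\emph{scattering operator} is $S_X(s)f=G|_M$. This is the definition in
\cite[Section 3.2]{HPT}.

The complex Monge-Amp\`ere operator is
\begin{equation}\label{eq.J}
J[x]=(-1)^m\det\begin{pmatrix}x&x_{\overline k}\\ x_j&x_{j\overline k}\end{pmatrix}
=x^{m+1}\det(g_{j\overline k}),
\end{equation}
where the second expression comes from clearing the first column. We call
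$\varphi$ a \emph{globally defined approximate solution} of the Monge-Amp\`ere
equation if each point of $M$ has holomorphic coordinates in which
$J[x]=1+O(x^{m+1})$.

Suppose that an operator $P_k$ on $M$ is attached to each $(X,\varphi,g)$ of this
kind. It is \emph{CR-covariant} if, for any two such triples and any CR
diffeomorphism $\Psi$ from an open subset of $M$ to one of $M'$ with
$\Psi^*\theta'=e^{\Upsilon}\theta$,
\begin{equation}\label{eq.cov}
\Psi^*(P_k'f')=e^{-(m+k)\Upsilon/2}\,P_k\bigl(e^{(m-k)\Upsilon/2}\,\Psi^*f'\bigr).
\end{equation}
Thus $P_k$ is locally determined by the CR-structure and $\theta$, and as an
operator on densities it is determined by the CR-structure alone.

\begin{theorem}[{\cite[Theorem 1.1]{HPT}}]\label{thm.main}
Suppose that $\Delta$ has no $L^2$-eigenvalues. Then \eqref{eq.dp} is uniquely
solvable, and $S_X(s)$ is meromorphic for $\Re s>m/2$. It has a simple pole at
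each point $s_k=m/2+k/2$, $k\in\mathbb N$, and
\begin{equation}\label{eq.res}
\Res_{s=s_k}S_X(s)=c_kP_k,\qquad c_k=\frac{(-1)^k}{2^kk!\,(k-1)!},
\end{equation}
where $P_k$ is a differential operator of order $2k$. If $\varphi$ is a globally
defined approximate solution of the Monge-Amp\`ere equation, then $P_k$ is
CR-covariant for $1\leq k\leq m$.
\end{theorem}

\begin{remark}\label{rem.norm}
We keep the constant $c_k$ of \cite{HPT}. With this constant, $P_k$ has the
principal symbol of $-\frac12\Delta_b^k$. In the Monge-Amp\`ere case we also
show, for $k\leq m$, that $-2P_k$ is the CR GJMS operator of \cite{FH,GG},
normalized to have the principal symbol of $\Delta_b^k$. To state
\eqref{eq.res} for that operator one must replace $c_k$ by $-c_k/2$; compare
the constants in \cite{Takeuchi}.
\end{remark}

Besides \cite{EMM}, the proof in \cite{HPT} uses the Graham--Lee formula for the
Laplacian \cite{GL} and a modified Poisson operator at each $s_k$. It obtains
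covariance from the GJMS construction \cite{GJMS} on Fefferman's circle bundle.
Guillarmou and S\'a Barreto \cite{GSB} find the residues on general
asymptotically complex hyperbolic manifolds, again starting from \cite{EMM},
and Matsumoto \cite{Matsumoto} proves covariance by way of approximate Einstein
metrics in that class. A microlocal approach to the complex hyperbolic
resolvent, based on Vasy's method, is described in \cite{Cunningham}. These works
contain much that we do not reprove. In particular, we say nothing about
$\Re s\leq m/2$, which plays no part in Theorem \ref{thm.main}.

Our proof has three steps. First, we pull the resolvent equation back by
contact flows and differentiate in the flow parameters. This gives all
tangential derivatives at once, with no loss of decay, and an ordinary
differential equation in $x$ then gives the boundary behavior. Second, the
residue of a truncated formal solution is square integrable, so the resolvent
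reproduces it. This computes the residue of $S_X(s)$. Third, we prove
covariance by comparing two Laplacians directly. No pseudodifferential
operators, parametrices, or curvature computations occur. The outside results
we need are self-adjointness of the Laplacian on a complete manifold, interior
elliptic regularity, the theorems of Rellich, Sobolev, and Borel, and Lewy's
extension theorem.

Several ingredients are borrowed. Correcting a formal solution by the resolvent
is the method of \cite{GZ} and \cite{HPT}, and the description of $P_k$ as an
obstruction appears in \cite{GL,GG,Matsumoto}. Proving tangential regularity
first and then integrating in $x$ is a standard scheme; see \cite{LM,BH} and
\cite[Appendix A]{AILS}. Obtaining regularity from a family of diffeomorphisms
is Nirenberg's method of translations, in the form used by Angenent
\cite{Angenent}. That the contact structure governs the metric up to bounded
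factors is implicit in \cite{EMM}; see also \cite{BB}. Our contribution is to
combine the last two ideas in Proposition \ref{prop.conormal}, and to reduce the
theorem to that proposition.

\section{Geometric Preliminaries}

\subsection{The Metric and Contact Flows}

Fix a collar $[0,\delta_0)\times M$ with first coordinate $x$. If the collar is
thin, the Hermitian form $\ell=(\varphi_{j\overline k})$ is positive definite on
$\mathcal H=\ker\partial x\subset T^{1,0}X$. Let $Z_1,\dots,Z_n$ be a local
$\ell$-orthonormal frame of $\mathcal H$. Following \cite{LM}, let $\xi$ be the
$(1,0)$-field that is $\ell$-orthogonal to $\mathcal H$ and satisfies $\xi x=1$,
and put $r=\ell(\xi,\overline\xi)$. Since
$g=x^{-1}\ell+x^{-2}\partial x\otimes\dbar x$, we have
\begin{equation}\label{eq.inv}
g^{-1}=x\sum_\alpha Z_\alpha\otimes\overline Z_\alpha
+\frac{x^2}{1+rx}\,\xi\otimes\overline\xi .
\end{equation}
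Hence the volume form $dv_g$ is $x^{-m-1}$ times a smooth positive density on
$X$, and near $M$
\begin{equation}\label{eq.log}
\Delta\log x=m,\qquad |d\log x|_g^2=(1+rx)^{-1}.
\end{equation}
In particular $g$ is complete, and $x^a\in L^2$ for $a>m/2$.

Let $\Diffb$ be the algebra generated by $\Ci(X)$ and the vector fields tangent
to $M$. In the collar it is generated by smooth functions, $x\partial_x$, and
vector fields on $M$. For real $a$ define the Fr\'echet space
\[
\A^a=\{u\in\Ci(\mathring X):\ x^{-a}Du\text{ is bounded for every }D\in\Diffb\}.
\]
Call a real vector field on $X$ \emph{admissible} if it is tangent to $M$ and
its flow preserves $H$.

\begin{lemma}\label{lem.flow}
\textup{(a)} The algebra $\Diffb$ is spanned over $\Ci(X)$ by products of
admissible fields.

\textup{(b)} Let $\Phi_t$, $t\in\mathbb R^d$, be the composition of the flows of
$d$ admissible fields for times $t_1,\dots,t_d$. Then every $t$-derivative of
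$\Phi_t^*g$ is bounded with respect to $g$, uniformly for $|t|\leq1$.
\end{lemma}

\begin{proof}
(a) Each real $f\in\Ci(M)$ determines a field $V$ on $M$ by $\theta(V)=f$ and
$V\lrcorner\,d\theta=-df$ on $H$. By Cartan's formula its flow preserves $H$.
Choosing $f(p)$ and $df|_{H_p}$, we can give $V(p)$ any value. So finitely many
such fields span $TM$, and their extensions to $X$ are admissible. Any field
tangent to $M$ is a $\Ci(X)$-combination of these and of fields vanishing on
$M$, which are also admissible. Now use the Leibniz rule.

(b) The tensor $\gamma=x^2g$ is smooth on $X$. Near $M$, $\gamma(v,v)$ is
comparable to $x|v|^2+|\partial x(v)|^2$, where $|\cdot|$ is a smooth metric on
$X$. Let $\beta$ be any smooth symmetric tensor on $X$ with $\beta(H,\cdot)=0$
along $M$. Write $v=v'+v''$ with $v'\in\Re\mathcal H$ and
$|v''|\leq C|\partial x(v)|$. Then $|\beta(v',\cdot)|\leq Cx|v|$, and so
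$|\beta(v,v)|\leq C'\gamma(v,v)$.

This applies to $\beta_t=x^2\Phi_t^*g=(x/\Phi_t^*x)^2\,\Phi_t^*\gamma$. Indeed,
$\beta_t$ is smooth on $\mathbb R^d\times X$, and $\beta_t(H,\cdot)=0$ along $M$
because $\gamma$ has this property and $\Phi_t$ preserves $H$. The condition is
linear and independent of $t$, so it holds for all $t$-derivatives of $\beta_t$
as well.
\end{proof}

\subsection{The Laplacian on $X$}

\begin{lemma}\label{lem.lap}
In the collar,
\[
\Delta=-(x\partial_x)^2+m\,x\partial_x+xE,
\]
where $E\in\Diffb$ has order two. For each $a\in\mathbb C$, the operator
$f\mapsto x^{-a}E(x^af)|_M$ on $\Ci(M)$ has the principal symbol of
$\frac12\Delta_b$.
\end{lemma}

\begin{proof}
The first term of \eqref{eq.inv} contributes $xL$ to $\Delta$, where
$Lu=-\sum\partial\dbar u(Z_\alpha,\overline Z_\alpha)$. The operator $L$ differs
from $-\sum Z_\alpha\overline Z_\alpha$ by a smooth vector field, and $Lx=n$. So
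$L-n\partial_x$ differentiates only along the level sets of $x$, and on $M$ it
has the principal symbol of $\frac12\Delta_b$. The field $\xi-\partial_x$ is also
tangent to the level sets. Hence the second term of \eqref{eq.inv} contributes
$-x^2\partial_x^2+xE'$, where $E'\in\Diffb$ and the terms of $E'$ with two
derivatives along $M$ carry a factor $x$. Finally,
$-x^2\partial_x^2+nx\partial_x=-(x\partial_x)^2+mx\partial_x$.
\end{proof}

Let $W^{1,2}=\{u\in L^2:du\in L^2\}$. Since $g$ is complete,
$\Ci_c(\mathring X)$ is dense in $W^{1,2}$, and $\Delta$ is self-adjoint on the
domain $\{u\in L^2:\Delta u\in L^2\}\subset W^{1,2}$; see \cite{Strichartz}. The
next lemma uses McKean's argument \cite{McKean}.

\begin{lemma}\label{lem.spec}
Every point $\lambda<m^2/4$ of the spectrum of $\Delta$ is an eigenvalue.
\end{lemma}

\begin{proof}
If $u\in W^{1,2}$ is supported in $\{x<\delta\}$, then \eqref{eq.log} and
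integration by parts give
\[
m\|u\|^2=\int\langle d\log x,d|u|^2\rangle\,dv_g\leq2(1+C\delta)\|u\|\,\|du\|.
\]
Suppose that $\lambda$ is not an eigenvalue. Choose $u_j$ with $\|u_j\|=1$ and
$\|(\Delta-\lambda)u_j\|\to0$, so that $\|du_j\|^2\to\lambda$. Every weak limit
of the $u_j$ is annihilated by $\Delta-\lambda$ and hence is zero. By Rellich's
theorem, $u_j\to0$ in $L^2_{\rm loc}$. Apply the inequality to $\chi u_j$, where
$0\leq\chi\leq1$ is supported in $\{x<\delta\}$ and equals $1$ near $M$. In the
limit we get $m\leq2(1+C\delta)\sqrt\lambda$, which is false for small $\delta$.
\end{proof}

\subsection{The Complex Monge-Amp\`ere Equation}

The first half of the following proof is Fefferman's uniqueness argument
\cite{Fefferman}.

\begin{lemma}\label{lem.MA}
Let $x$ and $\hat x$ be defining functions near $p\in M$, positive in the
interior, such that $J[x]$ and $J[\hat x]$ both equal $1+O(x^{m+1})$ in the same
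coordinates. Let $\hat\Delta$ be the Laplacian of the metric \eqref{eq.g} defined
by $\hat x$. Then, near $p$, the operator $\hat\Delta-\Delta$ maps $x^a\Ci$ into
$x^{a+m+1}\Ci$ for every $a$.
\end{lemma}

\begin{proof}
Let $K_u$ denote the endomorphism $g^{-1}\partial\dbar u$ of $T^{1,0}X$, so that
$\Delta u=-\tr K_u$. By \eqref{eq.inv}, $g^{-1}$ is divisible by $x$, and its
contraction with $\dbar x$ is divisible by $x^2$. It follows that
$K_u\in x^a\Ci$ if $u\in x^a\Ci$, and that $K_u=O(x)$ if $u$ is smooth.

Write $\hat x=e^{-\psi}x$. Then $\hat g=g(1+K_\psi)$, and \eqref{eq.J} gives
\[
e^{-(m+1)\psi}\det(1+K_\psi)=J[\hat x]/J[x]=1+O(x^{m+1}).
\]
Thus $\psi|_M=0$. If $\psi=O(x^j)$ with $1\leq j\leq m$, then by
Lemma \ref{lem.lap} the left side equals
\[
1-(\Delta+m+1)\psi+O(x^{2j})=1-(j+1)(m+1-j)\psi+O(x^{j+1}),
\]
so $\psi=O(x^{j+1})$. Hence $\psi$ and $K_\psi$ are $O(x^{m+1})$. The lemma now
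follows from $\hat\Delta u=-\tr\bigl((1+K_\psi)^{-1}K_u\bigr)$.
\end{proof}

\section{Poisson Operator and Scattering Operator}\label{sec.scatter}

In this section $\Delta$ has no eigenvalues, $\Re s>m/2$, and $\lambda=s(m-s)$.
Since $\lambda\notin[m^2/4,\infty)$, Lemma \ref{lem.spec} shows that the
$L^2$-resolvent $R(s)=(\Delta-\lambda)^{-1}$ exists and is holomorphic in $s$. If
$v\in\A^b$ with $b>m/2$, then $v$ and $\Delta v$ lie in $L^2$, and so
\begin{equation}\label{eq.repro}
R(s)(\Delta-\lambda)v=v.
\end{equation}
We call a function \emph{flat} if it lies in $\Ci(X)$ and vanishes to infinite
order on $M$.

\subsection{The Resolvent}

\begin{proposition}\label{prop.conormal}
If $a>m/2$, then $R(s):\A^a\to\A^{m/2}$ is continuous, locally uniformly in $s$.
\end{proposition}

\begin{proof}
Let $h\in\A^a$ and $u=R(s)h$. Given admissible fields $V_1,\dots,V_d$, compose
their flows so that $\Phi_t^*=e^{t_1V_1}\cdots e^{t_dV_d}$, and put
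$g_t=\Phi_t^*g$. Define $A_t:W^{1,2}\to(W^{1,2})^*$ by
\[
\langle A_tv,v'\rangle=\int\bigl(g_t^{-1}(dv,dv')-\lambda vv'\bigr)\,dv_{g_t}.
\]
By Lemma \ref{lem.flow}(b), for small $t$ the metric $g_t$ is uniformly
comparable to $g$, and $A_t$ is smooth in $t$ in the operator norm. The operator
$A_0$ is invertible because $\lambda$ is not in the spectrum, so $A_t^{-1}$ is
also smooth near $t=0$. A change of variables gives
\[
\Phi_t^*u=A_t^{-1}\bigl((\Phi_t^*h)\,dv_{g_t}\bigr).
\]
All $t$-derivatives of $\Phi_t^*h$ are $O(x^a)$, and $x^a\in L^2$. Hence the
right side is a smooth function of $t$ with values in $W^{1,2}$. Applying
$\partial_{t_1}\cdots\partial_{t_d}$ at $t=0$, we find $V_1\cdots V_du\in L^2$.
Its norm is bounded by finitely many seminorms of $h$, locally uniformly in $s$.

By Lemma \ref{lem.flow}(a), $Du\in L^2$ for every $D\in\Diffb$. In particular, on
the cylinder with coordinates $(\log x,y)$, $y\in M$, all derivatives of
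$x^{-m/2}u$ are square integrable for the product measure. By Sobolev's
inequality they are bounded.
\end{proof}

\begin{proposition}\label{prop.B}
Let $h\in\A^a$ and $m/2<\Re s<a-1$. Then
\[
B(s)h=\lim_{x\to0}x^{-s}R(s)h
\]
exists in $\Ci(M)$. If $h(s)$ is holomorphic with values in $\A^a$, then
$B(s)h(s)$ is holomorphic. If $h$ is flat, then $R(s)h\in x^s\Ci(X)$.
\end{proposition}

\begin{proof}
Put $\nu=2s-m$, $w=x^{-s}R(s)h$, and $E_s=x^{-s}Ex^s\in\Diffb$. By
Lemma \ref{lem.lap}, in the collar
\[
(x\partial_x+\nu+1)\partial_xw=E_sw-x^{-s-1}h .
\]
Here $x^{-s-1}h\in\A^0$, and $w\in\A^{-\Re\nu/2}$ by
Proposition \ref{prop.conormal}. So $x^{\nu+1}\partial_xw\to0$ as $x\to0$, and
integration gives
\begin{equation}\label{eq.ode}
\partial_xw(x,y)=\int_0^1t^{\nu}\,\bigl(E_sw-x^{-s-1}h\bigr)(tx,y)\,dt .
\end{equation}
This averaging commutes with $x\partial_x$ and with vector fields on $M$.
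Therefore, if $w\in\A^b$ with $-\Re\nu/2\leq b\leq0$, then $\partial_xw\in\A^b$.
Integrating from a fixed positive value of $x$, we get
$w\in\A^{\min(b+1/2,\,0)}$. After finitely many steps, $w$ and $\partial_xw$ lie
in $\A^0$, with bounds locally uniform in $s$.

It follows that $w(x,\cdot)$ converges in $\Ci(M)$ as $x\to0$, locally uniformly
in $s$. If $h=h(s)$ is holomorphic, then so is $w(x,\cdot)$ for each $x>0$, by
interior regularity. Hence the limit is holomorphic.

Finally, let $h$ be flat. If $\partial_x^iw\in\A^0$ for all $i\leq j$, the same is
true of $E_sw$. Differentiating \eqref{eq.ode} $j$ times then gives
$\partial_x^{j+1}w\in\A^0$. So all derivatives of $w$ are bounded, and
$w\in\Ci(X)$.
\end{proof}

\subsection{The Poisson Map}

Let $u\sim x^{m-s}\sum_{j\geq0}x^jf_j$ with $f_j\in\Ci(M)$. By
Lemma \ref{lem.lap}, the coefficient of $x^{m-s+j}$ in $(\Delta-\lambda)u$ is
\begin{equation}\label{eq.coef}
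j(2s-m-j)f_j+\sum_{i<j}E_{j,i}(s)f_i .
\end{equation}
The $E_{j,i}(s)$ are differential operators on $M$ of order at most two,
polynomial in $s$, and $E_{j,j-1}(s)$ has the principal symbol of
$\frac12\Delta_b$. Define $p_0=1$ and, for $j\geq1$,
\begin{equation}\label{eq.pj}
q_j(s)=\sum_{i<j}E_{j,i}(s)p_i(s),\qquad p_j(s)=-\frac{q_j(s)}{j(2s-m-j)} .
\end{equation}
By induction, $p_j(s)$ has order at most $2j$ and is rational in $s$. Its poles
are simple and lie among $s_1,\dots,s_j$. So $q_k$ is regular at $s_k$, and we
set $D_k=q_k(s_k)$. Only the term $i=j-1$ in \eqref{eq.pj} contributes to order
$2j$, and $j(2s_k-m-j)=j(k-j)$. Hence
\begin{equation}\label{eq.symbol}
D_k=\frac{(-1)^{k-1}}{2^k\,((k-1)!)^2}\,\Delta_b^k+\text{terms of order less than }2k .
\end{equation}

\begin{proposition}\label{prop.poisson}
If $2s-m\notin\mathbb N$, then \eqref{eq.dp} has a unique solution, and $G|_M$ is
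determined by $f$.
\end{proposition}

\begin{proof}
By Borel's lemma there is $F\in\Ci(X)$ with Taylor series $\sum x^jp_j(s)f$. Put
$v=x^{m-s}F$. By \eqref{eq.coef}, $h=(\Delta-\lambda)v$ is flat. By
Proposition \ref{prop.B}, $u=v-R(s)h$ solves \eqref{eq.dp}, with
\begin{equation}\label{eq.G}
G|_M=-B(s)(\Delta-\lambda)v.
\end{equation}
For uniqueness, let $u=x^{m-s}F+x^sG$ be a solution with $f=0$. Then
$(\Delta-\lambda)(x^{m-s}F)$ lies in both $x^{m-s}\Ci(X)$ and $x^s\Ci(X)$, so it
is flat. By \eqref{eq.coef}, $F$ is flat. Thus $u\in\A^{\Re s}$, and $u=0$ by
\eqref{eq.repro}. It follows that $G$ is flat too.
\end{proof}

\subsection{The Scattering Operator}

\begin{proposition}\label{prop.res}
The operator $S_X(s)$ is meromorphic for $\Re s>m/2$. It has at most simple poles
at the points $s_k$ and no other poles, and $\Res_{s=s_k}S_X(s)=D_k/(2k)$.
\end{proposition}

\begin{proof}
Fix $f\in\Ci(M)$ and $N\in\mathbb N$, and work in the strip $m/2<\Re s<s_N$. Let
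$\chi$ be a cutoff supported in the collar and equal to $1$ near $M$. Put
\[
v_N(s)=\chi\,x^{m-s}\sum_{j=0}^Nx^jp_j(s)f,\qquad h_N(s)=(\Delta-\lambda)v_N(s).
\]
By \eqref{eq.coef}, $h_N(s)$ is $x^{m-s+N+1}$ times a smooth function on $X$ that
is rational in $s$. Since $m-\Re s+N+1>s_N+1$, the family $h_N(s)$ is meromorphic
with values in $\A^{s_N+1}$. It has at most simple poles, at the points $s_k$.

For $2s-m\notin\mathbb N$, the function $v$ in \eqref{eq.G} satisfies
$v-v_N\in\A^{s_N+1}$. By \eqref{eq.repro},
$B(s)(\Delta-\lambda)(v-v_N)=\lim_{x\to0}x^{-s}(v-v_N)=0$. Therefore
\begin{equation}\label{eq.S}
S_X(s)f=-B(s)h_N(s).
\end{equation}
By Proposition \ref{prop.B}, this is meromorphic with poles as stated.

Now let $k<N$ and $\lambda_k=s_k(m-s_k)$. The terms of $v_N$ with $j<k$ are
regular at $s_k$, and $m-s_k+k=s_k$. So $v_*=\Res_{s=s_k}v_N(s)$ belongs to
$x^{s_k}\Ci(X)$, with leading coefficient $\Res_{s=s_k}p_k(s)f=-D_kf/(2k)$. As
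$s_k>m/2$, we may apply \eqref{eq.repro} to $v_*$. Taking residues in
\eqref{eq.S} gives
\[
\Res_{s=s_k}S_X(s)f=-B(s_k)(\Delta-\lambda_k)v_*
=-\lim_{x\to0}x^{-s_k}v_*=\frac{D_kf}{2k}.\qedhere
\]
\end{proof}

\section{CR-Covariant Operators}

At $s=s_k$, the vanishing of \eqref{eq.coef} for $j<k$ is equivalent to
$f_j=p_j(s_k)f_0$ for $j<k$, and $f_k$ drops out of \eqref{eq.coef} for $j=k$.
This gives a local description of $D_k$. For every $f$ there is
$u\in x^{m-s_k}\Ci$ with leading coefficient $f$ and
$(\Delta-\lambda_k)u=O(x^{s_k})$, and for every such $u$,
\begin{equation}\label{eq.obs}
D_kf=x^{-s_k}(\Delta-\lambda_k)u\big|_M .
\end{equation}
In this section all defining functions are globally defined approximate
solutions, and $1\leq k\leq m$.

\subsection{Covariance}

We use Lewy's extension theorem: a smooth CR function on a strictly pseudoconvex
hypersurface of $\mathbb C^m$ extends locally to the pseudoconvex side as a
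holomorphic function, smooth up to the hypersurface (see \cite{Boggess}).

\begin{proposition}\label{prop.cov}
The operators $D_k$ obey the transformation law \eqref{eq.cov}.
\end{proposition}

\begin{proof}
Near a point $p$ and its image $\Psi(p)$, choose coordinates in which $x$ and $x'$
are approximate solutions. Extend the components of $\Psi$ by Lewy's theorem.
The complex Jacobian matrix $\Psi_z$ is invertible at $p$, since the tangent
space of $M'$ spans $\mathbb C^m$ over $\mathbb C$. Write $\Psi^*x'=\mu x$. Then
$\Psi^*\theta'=\mu\theta$ on $M$, so $\mu|_M=e^\Upsilon$. Thus $\Psi$ is a
biholomorphism between one-sided neighborhoods of $p$ and $\Psi(p)$.

Put $\hat x=|\det\Psi_z|^{-2/(m+1)}\Psi^*x'$. Since $\log|\det\Psi_z|$ is
pluriharmonic, the metric defined by $\hat x$ is $\Psi^*g'$. So
$\hat\Delta\Psi^*=\Psi^*\Delta'$, and \eqref{eq.J} gives $J[\hat x]=\Psi^*J[x']$.
Hence Lemma \ref{lem.MA} applies to $x$ and $\hat x$.

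Given $f'$, choose $u'$ on $X'$ as in \eqref{eq.obs}. Then $u=\Psi^*u'$ lies in
$x^{m-s_k}\Ci$ and has leading coefficient $e^{(m-s_k)\Upsilon}\Psi^*f'$. By
Lemma \ref{lem.MA},
\[
(\Delta-\lambda_k)u=\Psi^*\bigl((\Delta'-\lambda_k)u'\bigr)+O(x^{2m+1-s_k}).
\]
Because $k\leq m$, the error is $O(x^{s_k+1})$. So \eqref{eq.obs} gives
\[
D_k\bigl(e^{(m-s_k)\Upsilon}\Psi^*f'\bigr)=e^{s_k\Upsilon}\,\Psi^*(D_k'f'),
\]
which is \eqref{eq.cov}.
\end{proof}

\subsection{Comparison with the GJMS Construction}

This subsection is needed only for Remark \ref{rem.norm}. The computation goes
back to \cite{GJMS} and \cite[Proposition 5.4]{GG}.

Work in coordinates in which $x$ is an approximate solution. Adjoin a variable
$z_0\in\mathbb C^*$ and put $\varrho=|z_0|^2x$. The ambient metric is
$\tilde g=-\partial\dbar\varrho$, with Laplacian
$\tilde\Delta=-\tr_{\tilde g}\partial\dbar$. The CR GJMS operator for $\theta$ is
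defined in \cite[Section 3.1]{FH}, up to a constant factor, as
\begin{equation}\label{eq.gjms}
f\mapsto(2\tilde\Delta)^k\bigl(|z_0|^{k-m}U\bigr)\big|_{z_0=1,\ x=0},
\end{equation}
where $U$ is any smooth extension of $f$ off $M$.

\begin{proposition}\label{prop.gjms}
The operator \eqref{eq.gjms} equals $(-1)^{k-1}2^k((k-1)!)^2D_k$.
\end{proposition}

\begin{proof}
Let $\eta=\partial\log\varrho$. Then $\tilde g=\varrho(g-\eta\otimes\overline\eta)$,
which is block diagonal in the coframe $\eta,dz^1,\dots,dz^m$. If $u$ does not
depend on $z_0$, then
\[
\varrho^{-\tau}\partial\dbar(\varrho^\tau u)=\partial\dbar u
+\tau(\eta\otimes\dbar u+\partial u\otimes\overline\eta)
+u(\tau^2\eta\otimes\overline\eta-\tau g).
\]
Taking the trace with $\tau=s-m$, we obtain
\[
\tilde\Delta(\varrho^{s-m}u)=\varrho^{s-m-1}\bigl(\Delta-s(m-s)\bigr)u .
\]
Choose $u=x^{m-s_k}U$ as in \eqref{eq.obs}, and apply this identity successively
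with $s=s_k-j$, $j=0,\dots,k-1$. The first factor turns $u$ into
$x^{s_k}(D_kf+O(x))$. By Lemma \ref{lem.lap}, the factor with $j\geq1$ multiplies
the coefficient of $x^{s_k}$ by
\[
\lambda_k-(s_k-j)(m-s_k+j)=-j(k-j).
\]
The remaining power of $\varrho$ is $\varrho^{s_k-m-k}=\varrho^{-s_k}$, and the
result follows.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Unique solvability is Proposition \ref{prop.poisson}. Proposition \ref{prop.res}
gives meromorphy and \eqref{eq.res}, with $P_k=D_k/(2kc_k)$. By
\eqref{eq.symbol}, $P_k$ has the principal symbol of $-\frac12\Delta_b^k$. So its
order is exactly $2k$, and the pole at $s_k$ is present. Covariance for $k\leq m$
is Proposition \ref{prop.cov}. Proposition \ref{prop.gjms} shows that
\eqref{eq.gjms} equals $-2P_k$, as claimed in Remark \ref{rem.norm}.
\end{proof}

\begin{remark}
The other two theorems in the introduction of \cite{HPT} also follow. For the
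contact form of an approximate solution, the CR $Q$-curvature vanishes
\cite[Proposition 3.1]{FH}. Those theorems therefore assert that $S_X(s)1\to0$ as
$s\to m$, and that the volume of $\{x>\varepsilon\}$ has an expansion in
$\varepsilon$ with no logarithmic term.

For the first, note that $0$ is never an $L^2$-eigenvalue, because the volume is
infinite. So Section \ref{sec.scatter} applies near $s=m$ with no hypothesis on
the spectrum. By \eqref{eq.log},
\[
(\Delta-\lambda)x^{m-s}=(m-s)^2\,\frac{r\,x^{m-s+1}}{1+rx},
\]
so $E_{j,0}(s)1=O((m-s)^2)$. By \eqref{eq.pj}, $p_j(s)1$ is $O((m-s)^2)$ for
$1\leq j<m$ and $O(m-s)$ for $j\geq m$. Hence \eqref{eq.S} gives
$S_X(s)1\to-B(m)\Delta(\chi-1)$. This is zero by \eqref{eq.repro}, since $\chi-1$
vanishes near $M$.

For the second, apply the divergence theorem to $\Delta\log x=m$. The gradient of
$\log x$ is $x$ times a smooth vector field, by \eqref{eq.inv}. So the volume of
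$\{x>\varepsilon\}$ is a constant plus $\varepsilon^{-m}$ times a function of
$\varepsilon$ that is smooth up to $\varepsilon=0$.
\end{remark}

\end{document}
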